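\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{MainThm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\init}{\mathrm{in}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\title[When Frobenius splittings lift]{When Frobenius splittings lift through a geometric vertex decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

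\begin{abstract}
Knutson showed that certain Frobenius splittings descend to the link and deletion of a geometric vertex decomposition. De Negri, Gorla, Klein, Rajchgot, and Seccia proved a converse under a divisibility hypothesis on the splitting. We determine exactly which splittings lift. When the deletion satisfies Serre's condition $(S_2)$, the obstruction is local at the components of the link and is independent of the splitting. When the variety or its deletion is normal, there is no obstruction. In particular, a normal variety is F-split as soon as its degeneration with respect to one variable is. We also decide whether the lift can always be taken to be a $(p-1)$st power: it can if $p=2$ or the deletion is a hypersurface, but for every odd $p$ it cannot in general, even when the deletion is normal. Finally, we give one explicit splitting compatible with the double determinantal ideals of all minor sizes.
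\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hochster and Roberts \cite{HR74} and of Mehta and Ramanathan \cite{MR85}, a standard way to show that a variety in characteristic $p>0$ has mild singularities has been to split its Frobenius map. It is tempting to look for a splitting by degenerating the variety, splitting the limit, and going back. Examples of Fedder \cite{Fed83} and Singh \cite{Sin99} show that the last step can fail. Knutson \cite{Knu09}, following Lakshmibai, Mehta, and Parameswaran \cite{LMP98}, showed that passage \emph{to} the limit behaves much better.

Let $\kappa$ be a perfect field of characteristic $p$, let $A=\kappa[x_1,\dots,x_{n-1}]$, and let $S=A[y]$, where $y=x_n$. The \emph{deletion} of an ideal $I\subseteq S$ is $N=I\cap A$. Its \emph{link} is the ideal $C\subseteq A$ of leading coefficients in $y$ of elements of $I$. The ideal admits a \emph{geometric vertex decomposition} if $\init_y(I)=CS\cap(NS+(y))$. We write $\Tr_A$ and $\Tr_S$ for the trace maps, recalled in Section~\ref{sect:background}.

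\begin{thm*}[{\cite[Theorem 2]{Knu09}}]
Let $f=yg-r$, with $g,r\in A$, have degree $n$ and leading term $x_1\cdots x_n$ for a lexicographic order with $y$ largest. If $\Tr_S(f^{p-1}\bullet)$ compatibly splits $I$, then $I$ admits a geometric vertex decomposition and $\Tr_A(g^{p-1}\bullet)$ compatibly splits $C$ and $N$.
\end{thm*}

De Negri, Gorla, Klein, Rajchgot, and Seccia proved the following partial converse.

\begin{thm*}[{\cite[Theorem 3.3]{DGKRS25}}]
Suppose that $I$ admits a geometric vertex decomposition, that $C\ne A$ shares no minimal prime with $N$, and that $\Tr_A(g^{p-1}\bullet)$ is a splitting compatible with $C$ and $N$. If some factor $u$ of $g$ lies in $C$ and is a nonzerodivisor modulo $N$, then $\Tr_S((yg-r)^{p-1}\bullet)$ compatibly splits $I$ for some $r\in A$.
\end{thm*}

They showed by example that some hypothesis is needed. They also found that theirs fails for double determinantal ideals, although the conclusion holds there, and they asked for a refinement that explains this. We know of no stronger converse in the literature.

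Here we find the exact condition. Every splitting of $A$ has the form $\varphi=\Tr_A(G\bullet)$. We call $\Tr_S(F\bullet)$ a \newword{lift} of $\varphi$ if $\init_y(F)=y^{p-1}G$. Every lift is a splitting of $S$. For example, $\Tr_S((yg-r)^{p-1}\bullet)$ is a lift of $\Tr_A(g^{p-1}\bullet)$. We say that $\varphi$ \newword{lifts to $I$} if one of its lifts compatibly splits $I$.

\begin{MainThm}[Theorems \ref{thm:criterion}, \ref{thm:S2}, and \ref{thm:normal}]
Suppose that $I$ admits a geometric vertex decomposition and that $C$ and $N$ share no minimal prime. Let $\varphi=\Tr_A(G\bullet)$ be any splitting compatible with $C$ and $N$. Put $R=A/N$, and choose $yq-s\in I$ with $q,s\in A$ and $q$ a nonzerodivisor on $R$.
\begin{enumerate}
\item The splitting $\varphi$ lifts to $I$ if and only if
\[
s^jG\in (q^j)+N^{[p]}\qquad\text{for } 1\le j\le p-1.
\]
The polynomial $F$ defining the lift is then explicit and is unique modulo $N^{[p]}S$.
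\item If $R$ satisfies $(S_2)$, then $\varphi$ lifts to $I$ if and only if, for each minimal prime $P$ of $C$, either $R_P$ is a discrete valuation ring or $s/q\in R_P$.
\item The splitting $\varphi$ always lifts to $I$ if $R$ is normal, if $S/I$ is a normal domain, or if $I$ is prime and $R$ satisfies $(S_2)$.
\end{enumerate}
\end{MainThm}

Theorem~\ref{thm:criterion} in fact gives a criterion for an arbitrary ideal $I$. The condition in (2) does not mention $\varphi$: either all splittings compatible with $C$ and $N$ lift, or none does. Part (2) applies to all homogeneous ideals that are geometrically vertex decomposable starting at $y$, because their deletions are Cohen--Macaulay \cite{KR21}. For the prime ones, (3) removes the extra hypothesis altogether. Part (3) also yields a deformation statement with no Gorenstein assumption: \emph{if $S/I$ is a normal domain and $S/\init_y(I)$ is F-split, then $S/I$ is F-split} (Corollary~\ref{cor:deform}).

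One would like, in addition, to keep the form $(yg-r)^{p-1}$. We characterize the polynomials $r$ that work (Theorem~\ref{thm:power}). This recovers the theorem of \cite{DGKRS25} and accounts for the double determinantal example given there. We show that $r$ exists whenever a lift does, provided that $p=2$ or $N$ is a nonzero principal ideal. This is false in general. For each odd $p$ we give a homogeneous ideal with normal deletion of height two to which a splitting of Knutson's form lifts, but which is compatibly split by no $f$ as in Knutson's theorem (Theorem~\ref{thm:counter}). So a full converse has to allow lifts that are not $(p-1)$st powers.

As in \cite{DGKRS25}, our starting point is the isomorphism that Klein and Rajchgot \cite{KR21} attach to a geometric vertex decomposition. Normality of the deletion was used by Knutson \cite{Knu07} to prove that such degenerations are reduced. Lemma~\ref{lem:integral} below adapts the familiar arguments that extend a splitting to the normalization and that turn a splitting compatible with a divisor $D$ into a splitting relative to $(p-1)D$; see \cite[Sections 1.2 and 1.4]{BK05}.

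Structure of the paper: Section~\ref{sect:background} fixes notation. Section~\ref{sect:main} proves the main theorem and shows that its hypotheses are needed. Section~\ref{sect:powers} treats lifts that are $(p-1)$st powers. Section~\ref{sect:ddv} extends the splitting of double determinantal ideals in \cite{DGKRS25} from maximal minors of square matrices to all minors of all matrices.

\section{Background and preliminaries}\label{sect:background}

\subsection{Frobenius splitting}

An additive map $\varphi$ from a ring of characteristic $p$ to itself is \newword{$p^{-1}$-linear} if $\varphi(a^pb)=a\varphi(b)$ for all $a,b$. It is a \newword{splitting} if also $\varphi(1)=1$, and a ring with a splitting is \newword{F-split}. A splitting \newword{compatibly splits} an ideal $J$ if $\varphi(J)\subseteq J$. A $p^{-1}$-linear map extends uniquely to any localization by $\varphi(a/b)=\varphi(ab^{p-1})/b$. We use the same letter for the maps induced on localizations and quotients.

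For a polynomial ring $B$ over $\kappa$, the \newword{trace map} $\Tr_B$ is the $p^{-1}$-linear map that sends the $(p-1)$st power of the product of the variables to $1$, and all other monomials with exponents less than $p$ to $0$. We write $J^{[p]}$ for the ideal generated by the $p$th powers of the elements of $J$. We use the following facts freely.

\begin{prop}[\cite{Fed83,Kun69,BK05}]\label{prop:facts}
Let $J$ and $J'$ be ideals of $B$.
\begin{enumerate}
\item Every $p^{-1}$-linear map on $B$ is $\Tr_B(G\bullet)$ for a unique $G\in B$. Every $p^{-1}$-linear map on $B/J$ is induced by one on $B$.
\item $\Tr_B(GJ)\subseteq J'$ if and only if $GJ\subseteq J'^{[p]}$.
\item The operation $J\mapsto J^{[p]}$ preserves finite sums and intersections, and $J$ and $J^{[p]}$ have the same associated primes.
\item The ideals compatibly split by a given splitting are radical. Sums, intersections, and minimal primes of such ideals are again compatibly split.
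\end{enumerate}
\end{prop}

\subsection{Geometric vertex decomposition}

Let $I$ be a proper ideal of $S=A[y]$. Let $C_d\subseteq A$ be the ideal of coefficients of $y^d$ in elements of $I$ of $y$-degree at most $d$. Then
\[
\init_y(I)=\bigoplus_{d\ge0}C_dy^d,\qquad N=C_0\subseteq C_1\subseteq\cdots,\qquad C=\bigcup_d C_d .
\]
Thus $I$ admits a \newword{geometric vertex decomposition}, in the sense of \cite{KMY09}, exactly when $C=C_1$. In that case, induction on the $y$-degree shows that $I$ is additively generated by $N$ and the elements $y^m(yc-t)$, where $m\geq 0$, $c,t\in A$, and $yc-t\in I$. Unlike \cite{DGKRS25}, we regard $C$ and $N$ as ideals of $A$, and we do not build a condition on their minimal primes into the definition.

\begin{notn}\label{notn}
Suppose that $I$ admits a geometric vertex decomposition and that $N$ is radical. Put $R=A/N$ and $\fc=C/N$. The total quotient ring $K$ of $R$ is a product of fields, one for each minimal prime of $N$. Let $K'\subseteq K$ be the product of the factors whose primes do not contain $C$, so that $\fc\subseteq K'$. By prime avoidance, there is $yq-s\in I$, with $q,s\in A$, such that $q$ is a unit in $K'$. We fix such a pair $q,s$. If $C$ and $N$ share no minimal prime, then $K'=K$ and $q$ is a nonzerodivisor on $R$.
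\end{notn}

The next lemma is a form of the Klein--Rajchgot isomorphism; compare \cite[Proposition 3.1]{DGKRS25}. The isomorphism itself is multiplication by $y-\rho$.

\begin{lem}\label{lem:rho}
There is an element $\rho\in K'$ such that, for $c,t\in A$, we have $yc-t\in I$ if and only if $c\in C$ and $t=\rho c$ in $K$. In particular, $s=\rho q$ and $\rho\fc\subseteq R$.
\end{lem}

\begin{proof}
Suppose that $yc-t\in I$, so that $c\in C$. Choose $b\in A$ lying in exactly those minimal primes of $N$ that do not contain $C$. Then $bc\in N$, so $bt=ybc-b(yc-t)\in N$. Hence the image of $t$ lies in $K'$. This applies to $s$, and we set $\rho=s/q\in K'$. Since $qt-cs=c(yq-s)-q(yc-t)\in N$, we get $t=\rho c$. Conversely, if $c\in C=C_1$, then $yc-t'\in I$ for some $t'$. Any $t$ with $t=\rho c$ in $K$ is congruent to $t'$ modulo $N$, so $yc-t\in I$.
\end{proof}

\section{Proof of main theorem}\label{sect:main}

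Fix a splitting $\varphi=\Tr_A(G\bullet)$ of $A$. A lift of $\varphi$ is a map
\[
\Phi=\Tr_S(F\bullet),\qquad F=\sum_{j=0}^{p-1}F_j\,y^{p-1-j},\qquad F_j\in A,\quad F_0=G.
\]
Put $\varphi_j=\Tr_A(F_j\bullet)$, so that $\varphi_0=\varphi$. The definition of the trace gives
\begin{equation}\label{eq:lift}
\Phi(ay^{pk+j})=\varphi_j(a)\,y^k\qquad(a\in A,\ k\ge0,\ 0\le j\le p-1).
\end{equation}
In particular $\Phi(1)=\varphi(1)=1$.

\subsection{The exact criterion}

\begin{thm}\label{thm:criterion}
Let $I$ be any proper ideal of $S$. The lift $\Phi$ compatibly splits $I$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] $I$ admits a geometric vertex decomposition, and $\varphi$ compatibly splits $C$ and $N$.
\item[(b)] For $1\le j\le p-1$, we have $F_jN\subseteq N^{[p]}$ and $q^jF_j\equiv s^jG \pmod{N^{[p]}}$.
\end{enumerate}
Assume \textup{(a)}. Then $\varphi$ lifts to $I$ if
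\begin{equation}\label{eq:rho}
\varphi(\rho^jR)\subseteq R\qquad\text{for }1\le j\le p-1.
\end{equation}
If moreover $C$ and $N$ share no minimal prime, then the following are equivalent: $\varphi$ lifts to $I$; condition \eqref{eq:rho} holds; $s^jG\in(q^j)+N^{[p]}$ for $1\le j\le p-1$. In this case the congruences in \textup{(b)} imply the containments in \textup{(b)}, and they determine $F$ modulo $N^{[p]}S$.
\end{thm}

\begin{proof}
Suppose that $\Phi(I)\subseteq I$. For $a\in N$ we have $\varphi_j(a)=\Phi(ay^j)\in I\cap A$, so each $\varphi_j$ preserves $N$. Let $d\ge1$ and let $h=cy^d+\cdots$ be an element of $I$ of $y$-degree at most $d$. Put $d'=\lceil d/p\rceil$. By \eqref{eq:lift}, $\Phi(y^{pd'-d}h)$ equals $\varphi(c)y^{d'}$ plus terms of lower degree. Hence $\varphi(C_d)\subseteq C_{d'}$. Since $c=\varphi(c^p)$, this gives $C_d\subseteq C_{d'}$, and $d'<d$ when $d\ge2$. So $C=C_1$ and $\varphi(C)\subseteq C$. We have proved (a) and the containments in (b).

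Now assume (a) and these containments. Then each $\varphi_j$ acts on $R$ and on $K$. We must show that $\Phi(I)\subseteq I$ is equivalent to the congruences in (b). We use the following observation. For $1\le j\le p$, every element of $K'$ has the form $z^pq^ja$ with $z\in K'$ and $a\in R$. Therefore two $p^{-1}$-linear maps on $K$ that agree on $q^jR$ agree on $K'$.

Since $\Phi(y^ph)=y\Phi(h)$, we have $\Phi(I)\subseteq I$ if and only if $\Phi(y^j(yc-t))\in I$ whenever $yc-t\in I$ and $0\le j\le p-1$. By \eqref{eq:lift},
\[
\Phi(y^j(yc-t))=
\begin{cases}
\varphi_{j+1}(c)-\varphi_j(t)& \text{if } j\le p-2,\\
y\varphi(c)-\varphi_{p-1}(t)& \text{if } j=p-1.
\end{cases}
\]
By Lemma~\ref{lem:rho}, these elements all lie in $I$ if and only if, for all $c\in\fc$,
\[
\varphi_{j+1}(c)=\varphi_j(\rho c)\quad(0\le j\le p-2)\qquad\text{and}\qquad \varphi_{p-1}(\rho c)=\rho\,\varphi(c).
\]
By the observation, the first group of equations is equivalent to
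\begin{equation}\label{eq:phij}
\varphi_j=\varphi(\rho^j\bullet)\ \text{ on }K'\qquad\text{for }1\le j\le p-1.
\end{equation}
The last equation follows from \eqref{eq:phij}, because $\varphi(\rho^pc)=\rho\varphi(c)$. By the observation again, \eqref{eq:phij} holds if and only if $\varphi_j(q^ja)=\varphi(s^ja)$ in $R$ for all $a$ and $j$. This says that $\Tr_A((q^jF_j-s^jG)A)\subseteq N$, that is, $q^jF_j-s^jG\in N^{[p]}$. The first assertion follows.

If \eqref{eq:rho} holds, then $\varphi(\rho^j\bullet)$ is a $p^{-1}$-linear map on $R$. It is induced by some $\Tr_A(F_j\bullet)$, and these $F_j$ satisfy \eqref{eq:phij}. So $\varphi$ lifts to $I$.

Finally, suppose that $C$ and $N$ share no minimal prime. Then $K'=K$, so \eqref{eq:phij} implies \eqref{eq:rho}. Also $q$ is a nonzerodivisor modulo $N$, and hence modulo $N^{[p]}$. So the congruence $q^jF_j\equiv s^jG$ determines $F_j$ modulo $N^{[p]}$. Together with $GN\subseteq N^{[p]}$, it implies $F_jN\subseteq N^{[p]}$.
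\end{proof}

\subsection{The obstruction}

In this subsection we assume condition (a) of Theorem~\ref{thm:criterion}. The key point is that compatibility with the link already comes close to forcing \eqref{eq:rho}.

\begin{lem}\label{lem:integral}
Let $1\le j\le p-1$ and $a\in R$. Then $z=\varphi(\rho^ja)$ satisfies $z\fc\subseteq\fc$ and is integral over $R$.
\end{lem}

\begin{proof}
For $c\in\fc$ we have $\rho c\in R$ and $p-j\ge1$, so
\[
cz=\varphi\big((\rho c)^j\,c^{p-j}a\big)\in\varphi(\fc)\subseteq\fc .
\]
By the determinant trick, $m(z)\fc=0$ for some monic $m\in R[T]$. Since $z\in K'$ and $\fc K=K'$, it follows that $z\,m(z)=0$.
\end{proof}

Consider the following condition, in which $\varphi$ does not appear:
\begin{equation}\tag{$*$}\label{eq:star}
\text{for each minimal prime $P$ of $\fc$, either $R_P$ is a DVR or $\rho\in R_P$.}
\end{equation}
The second alternative says that, after localizing at $P$, a translation of $y$ carries $I$ to $\init_y(I)$.

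\begin{thm}\label{thm:S2}
Suppose that $C$ and $N$ share no minimal prime. If $\varphi$ lifts to $I$, then \eqref{eq:star} holds. The converse is true if $R$ satisfies $(S_2)$.
\end{thm}

\begin{proof}
Let $P$ be a minimal prime of $\fc$ such that $R_P$ is not a DVR, and let $\fm=PR_P$. Since $\fc$ is radical, $\fm=\fc R_P$. Hence $\varphi(\fm)\subseteq\fm$, the ideal $\fm$ contains the nonzerodivisor $q$, and $\rho\fm\subseteq R_P$. If $\rho c$ were a unit for some $c\in\fm$, then $c$ would generate $\fm$, and $R_P$ would be a DVR. Therefore
\begin{equation}\label{eq:stab}
\rho\fm\subseteq\fm .
\end{equation}
Let $E=\{z\in K_P: z\fm\subseteq\fm\}$. This is a finite extension ring of $R_P$ that contains $\rho$ and has $\fm$ as an ideal. For $z\in E$ and $c\in\fm$ we have $c\varphi(z)=\varphi(c^pz)\in\fm$, so $\varphi(E)\subseteq E$. Thus $\varphi$ induces a splitting of $L=E/\fm$ that preserves the subfield $k=R_P/\fm$.

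Let $\ell_1=1,\ell_2,\dots,\ell_d$ be a $k$-basis of $L$. For $a_1,\dots,a_d,b\in k$,
\begin{equation}\label{eq:basis}
\varphi\Big(b\sum_i a_i\ell_i^p\Big)=\sum_i\varphi(a_ib)\,\ell_i .
\end{equation}
If $a_i\ne0$, then the choice $b=a_i^{-1}$ makes the coefficient of $\ell_i$ equal to $1$. Hence $\ell_1^p,\dots,\ell_d^p$ are linearly independent, and so they also form a basis. Write the class of $\rho$ as $\sum a_i\ell_i^p$. If $\varphi$ lifts to $I$, then $\varphi(\rho R_P)\subseteq R_P$ by Theorem~\ref{thm:criterion}. So \eqref{eq:basis} lies in $k$ for every $b$, which forces $a_i=0$ for $i\ge2$. Thus $\rho\in R_P+\fm=R_P$.

Conversely, assume \eqref{eq:star} and $(S_2)$. Let $z=\varphi(\rho^ja)$ with $a\in R$ and $1\le j\le p-1$. By $(S_2)$, to prove that $z\in R$ it suffices to prove that $z\in R_P$ for each height one prime $P$. This is clear if $\rho\in R_P$, and so in particular if $P\not\supseteq\fc$. In the remaining case $P$ is minimal over $\fc$, because $\fc$ contains a nonzerodivisor. Then $R_P$ is a DVR by \eqref{eq:star}, and $z\in R_P$ by Lemma~\ref{lem:integral}. So \eqref{eq:rho} holds.
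\end{proof}

\begin{thm}\label{thm:normal}
The splitting $\varphi$ lifts to $I$ in each of the following cases:
\begin{enumerate}
\item $R$ is normal;
\item $S/I$ is a normal domain;
\item $I$ is prime and $R$ satisfies $(S_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Lemma~\ref{lem:integral} gives \eqref{eq:rho}.

(2) We show that $R$ is normal. An element of $K$ that is integral over $R$ lies in $S/I$. Represent it by a polynomial $h\in S$ of least $y$-degree, and suppose that this degree is positive. By minimality, $\init_y(h)\notin\init_y(I)$. An equation of integral dependence gives an element $h^m+a_1h^{m-1}+\dots+a_m$ of $I$ with $a_i\in A$. Its initial form is $\init_y(h)^m$. This is a contradiction, since $\init_y(I)=CS\cap(NS+(y))$ is radical. So $h\in A$.

(3) The ideal $N$ is prime. If $C=N$, then $I=NS$ and we take $F=y^{p-1}G$. Otherwise $C$ and $N$ share no minimal prime, and $\rho$ is the class of $y$ in the fraction field of $S/I$. Suppose that $R_P$ is not a DVR for some minimal prime $P$ of $\fc$. By \eqref{eq:stab}, $\rho$ is integral over $R_P$. Clearing denominators gives an element of $I$ whose leading coefficient in $y$ lies outside $P$, which contradicts $\fc\subseteq P$. So \eqref{eq:star} holds, and Theorem~\ref{thm:S2} applies.
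\end{proof}

\subsection{Consequences and examples}

\begin{cor}\label{cor:deform}
Let $I$ be an ideal of $S$ that satisfies one of the three conditions of Theorem~\ref{thm:normal}, with $R=A/(I\cap A)$. If $S/\init_y(I)$ is F-split, then $S/I$ is F-split.
\end{cor}

\begin{proof}
The ideal $J=\init_y(I)$ is radical, so $C=C_1$. Choose a $p^{-1}$-linear map $\Psi$ on $S$ that induces a splitting of $S/J$. For $a\in A$, let $\psi(a)$ be the constant term of $\Psi(a)$ with respect to $y$. Then $\psi$ is $p^{-1}$-linear, $\psi(N)\subseteq N$, and $\psi(1)=1+\nu$ with $\nu\in N$. For $c\in C$ we have $y\Psi(c)=\Psi(y^pc)\in J$, so $\psi(C)\subseteq C$. If $\sigma$ is any splitting of $A$, then $\varphi=\psi-\nu\sigma$ is a splitting compatible with $C$ and $N$. By Theorem~\ref{thm:normal}, it lifts to $I$.
\end{proof}

To lift through several variables in turn, one must treat several ideals at once. It is enough to check them two at a time.

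\begin{cor}\label{cor:family}
Let $I_1,\dots,I_m$ be proper ideals, each having a link and a deletion that share no minimal prime. If every pair $I_\alpha,I_\beta$ is compatibly split by some lift of $\varphi$, then a single lift of $\varphi$ compatibly splits them all.
\end{cor}

\begin{proof}
Let $N_\alpha$ be the deletion of $I_\alpha$, and fix $j$. By Theorem~\ref{thm:criterion}, the coefficients $F_j$ that work for $I_\alpha$ form a coset $F_{j,\alpha}+N_\alpha^{[p]}$. By hypothesis these cosets meet pairwise. Suppose inductively that $F_j$ lies in the first $m-1$ of them. Then
\[
F_j-F_{j,m}\in\bigcap_{\alpha<m}\big(N_\alpha^{[p]}+N_m^{[p]}\big)=\Big(\bigcap_{\alpha<m}N_\alpha^{[p]}\Big)+N_m^{[p]}.
\]
The equality holds without the exponents $[p]$, since both sides are then radical with the same zero set, and Frobenius powers preserve it. So $F_j$ can be modified to lie in all $m$ cosets.
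\end{proof}

\begin{ex}
Let $I=(ty,\,tz,\,z(xy-w^2))$, the ideal of \cite[Example 3.4]{DGKRS25}. Here $N=(tz)$ and $C=(t,xz)$. The function $\rho$ equals $w^2/x$ on $V(t)$ and $0$ on $V(z)$. At $P=(t,z)$ the ring $R_P$ has two branches, and $\rho$ has different residues on them. So \eqref{eq:star} fails, and no splitting of $A$ lifts to $I$. The same argument applies to $(ty,\,tz,\,z(y-x))$, which is a squarefree monomial ideal in other coordinates. Thus failure of \eqref{eq:star} rules out lifts, but it does not rule out all splittings of $S/I$.
\end{ex}

\begin{ex}
Without $(S_2)$, the answer can depend on $\varphi$. In $A=\kappa[x,w,z_1,z_2]$, let $N=(x,w)\cap(z_1,z_2)$, and let $I=NS+(yx-w,\,yz_1,\,yz_2)$. Then $C=(x,z_1,z_2)$, and $\rho=(w/x,0)$ on the two planes $V(z_1,z_2)$ and $V(x,w)$. Condition \eqref{eq:star} holds. For $c\in\mathbb F_p$, the splitting $\varphi$ with $G=(x(w+cx)z_1z_2)^{p-1}$ is compatible with $C$ and $N$. We find $\varphi(\rho)=(-c,0)$, which is not in $R$ when $c\ne0$. When $c=0$, we have $\varphi(\rho^jR)\subseteq wR$ for $1\le j\le p-1$. So $\varphi$ lifts to $I$ if and only if $c=0$.
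\end{ex}

\begin{rmk}
Corollary~\ref{cor:deform} is special to degeneration in one variable. For $p>3$, the $2$-minors of
\[
\begin{pmatrix}x_4^2+x_5^3&x_3&x_2\\ x_1&x_4^2&x_3^4-x_2\end{pmatrix}
\]
define a normal domain that is not F-split \cite{Sin99}. Yet their initial ideal for the lexicographic order with $x_1>\dots>x_5$ is squarefree; see \cite{KV23}.
\end{rmk}

\section{Lifts that are $(p-1)$st powers}\label{sect:powers}

\subsection{A criterion}

In this subsection, $I$ admits a geometric vertex decomposition, $C$ and $N$ share no minimal prime, and $\varphi=\Tr_A(g^{p-1}\bullet)$ is a splitting compatible with both.

\begin{thm}\label{thm:power}
Let $r\in A$ and put $e=qr-sg$. Then $\Tr_S((yg-r)^{p-1}\bullet)$ compatibly splits $I$ if and only if
\[
e^jg^{p-1-j}\in N^{[p]}\qquad\text{for }1\le j\le p-1.
\]
\end{thm}

\begin{proof}
Since $\binom{p-1}{j}\equiv(-1)^j \pmod p$, this lift has $F_j=g^{p-1-j}r^j$. Substituting $qr=sg+e$ gives
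\[
q^jF_j-s^jg^{p-1}=\sum_{i=1}^j\binom ji s^{j-i}\,e^ig^{p-1-i}.
\]
This system is unitriangular in the elements $e^ig^{p-1-i}$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{cor}\label{cor:factor}
Suppose that $g=ug'$ and $u=\sum_{i=1}^k a_ic_i$ in $A$, where $yc_i-t_i\in I$ for some $t_i\in A$ and $c_1$ is a nonzerodivisor modulo $N$. Suppose that
\[
g'^{\,p-1}(c_1t_i-c_it_1)\in N^{[p]}\qquad\text{for all }i.
\]
Then $\Tr_S(f^{p-1}\bullet)$ compatibly splits $I$ for $f=g'\sum_i a_i(yc_i-t_i)$.
\end{cor}

\begin{proof}
Take $q=c_1$ and $s=t_1$. Then $e=g'e'$ with $e'=\sum a_i(c_1t_i-c_it_1)$. Hence $e^jg^{p-1-j}$ is a multiple of $g'^{\,p-1}e'$ for $j\ge1$.
\end{proof}

For $k=1$ the displayed hypothesis is automatic, and we recover \cite[Theorem 3.3]{DGKRS25}. In general, it holds whenever each $c_1t_i-c_it_1$ lies in the ideal generated by those factors of $g'$ that belong to $N$.

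\begin{ex}
We revisit \cite[Example 5.4]{DGKRS25}, which the theorem of that paper does not cover. The variables are the entries of $2\times2$ matrices $X$, $Y$, $Z$, and the role of $y$ is played by $z_{12}$. The deletion is prime, and $g$ is divisible by $u\det Y$, where $u=x_{12}y_{21}-x_{22}y_{11}$. Both $u$ and $\det Y$ lie in $N$, and $y_{11}$ does not. Take
\[
c_1=y_{11},\quad t_1=y_{12}z_{11},\qquad c_2=y_{21},\quad t_2=y_{22}z_{11}.
\]
Then $c_1t_2-c_2t_1=z_{11}\det Y$, so Corollary~\ref{cor:factor} applies. It replaces the factor $z_{12}u$ of $z_{12}g$ by
\[
x_{12}(z_{12}y_{21}-t_2)-x_{22}(z_{12}y_{11}-t_1)=
\begin{vmatrix}x_{12}&y_{11}&y_{12}\\x_{22}&y_{21}&y_{22}\\0&z_{11}&z_{12}\end{vmatrix}.
\]
This is the substitution observed there. By Theorem~\ref{thm:criterion}, the resulting lift is the only one modulo $N^{[p]}S$.
\end{ex}

\begin{lem}\label{lem:order}
Let $P\subseteq A$ be a prime of height at least $2$, and let $h\in A$ satisfy $h^{p-1}P\subseteq P^{[p]}$. Then $h\in P^2A_P$.
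\end{lem}

\begin{proof}
Otherwise $h$ is a unit or a member of a regular system of parameters of $A_P$. In either case $h^{p-1}z\notin P^{[p]}A_P$ for some member $z$ of a regular system of parameters.
\end{proof}

\begin{prop}\label{prop:principal}
Suppose that $p=2$ or that $N$ is a nonzero principal ideal. If $\varphi$ lifts to $I$, then $\Tr_S((yg-r)^{p-1}\bullet)$ compatibly splits $I$ for some $r\in A$.
\end{prop}

\begin{proof}
If $p=2$, every lift has this form. Let $N=(h)$. From $g^{p-1}h\in(h^p)$ we get $g=hg'$ for some $g'\in A$. We claim that $\rho g'\in R$. Since $R$ satisfies $(S_2)$, we may check this at each height one prime $P$ of $R$. By Theorem~\ref{thm:S2}, either $\rho\in R_P$, or $P\supseteq\fc$ and $R_P$ is a DVR. In the second case, the preimage $Q\subseteq A$ of $P$ is a minimal prime of $C$ of height two. Then $g\in Q^2A_Q$ by Lemma~\ref{lem:order}, while $h\notin Q^2A_Q$. So $g'\in PR_P=\fc R_P$, and the claim follows.

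Let $r'\in A$ represent $\rho g'$, and put $r=hr'$. Then $e=h(qr'-sg')\in(h^2)$, and Theorem~\ref{thm:power} applies.
\end{proof}

\subsection{A counterexample}

Proposition~\ref{prop:principal} fails for every odd $p$ when $N$ has height two, even if one is free to change $g$ to any other homogeneous polynomial. Let $A=\kappa[a_1,a_2,a_3,b_1,b_2,b_3]$, and let $N$ be generated by the minors $\Delta_{ij}=a_ib_j-a_jb_i$. Set
\begin{align*}
c_1&=a_1b_2a_3,& t_1&=a_1^4+a_2b_2^3+a_3(a_3+b_3)^3,\\
c_2&=a_1b_2b_3,& t_2&=a_1^3b_1+b_2^4+b_3(a_3+b_3)^3,
\end{align*}
and let $I=NS+(yc_1-t_1,\ yc_2-t_2)$. Put $g_0=\Delta_{12}\Delta_{23}a_3b_1$. For the lexicographic order with $a_1>a_2>a_3>b_1>b_2>b_3$, the leading term of $g_0$ is the product of the variables of $A$.

\begin{thm}\label{thm:counter}
The homogeneous ideal $I$ has the following properties.
\begin{enumerate}
\item It admits a geometric vertex decomposition with deletion $N$ and link $C=N+(c_1,c_2)$. The splitting $\Tr_A(g_0^{p-1}\bullet)$ is compatible with both, and it lifts to $I$.
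\item If $p$ is odd, then there are no $g,r\in A$, with $g$ homogeneous, for which the map $\Tr_S((yg-r)^{p-1}\bullet)$ is a splitting compatible with $I$.
\end{enumerate}
In particular, for odd $p$, no polynomial $f$ as in Knutson's theorem compatibly splits $I$.
\end{thm}

\begin{proof}
Let $k=\kappa(\lambda)$. Embed $R=A/N$ in $k[v]=k[v_1,v_2,v_3]$ by $a_i\mapsto v_i$ and $b_i\mapsto\lambda v_i$. Then $K=k(v_1,v_2,v_3)$, and $t_i=\rho c_i$ in $K$ for $i=1,2$, where
\[
\rho=\frac{w}{\lambda v_1v_2v_3},\qquad w=v_1^4+\lambda^3v_2^4+(1+\lambda)^3v_3^4 .
\]

(1) We have $I/NS=(y-\rho)(c_1,c_2)R[y]$, which gives the link, the deletion, and the decomposition. The splitting is compatible with the ideal of each factor of $g_0$. Hence it is compatible with $N$ and $(a_2,b_2)$, the minimal primes of $(\Delta_{12},\Delta_{23})$. Taking minimal primes of $N+(a_2,b_2)$, $N+(a_3)$, and $N+(b_1)$, we see that it is compatible with the five primes
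\[
(a_1,a_2,a_3),\qquad(b_1,b_2,b_3),\qquad N+(a_i,b_i)\quad(i=1,2,3).
\]
In $R$, their intersection is spanned by the monomials $\lambda^iv^\alpha$ with $0<i<|\alpha|$ and all $\alpha_j>0$. This is the ideal generated by $c_1=\lambda v_1v_2v_3$ and $c_2=\lambda^2v_1v_2v_3$. So $C$ is compatibly split. Since $R$ is normal, Theorem~\ref{thm:normal} provides the lift.

(2) Suppose that $g$ and $r$ exist. Then $\Tr_A(g^{p-1})=1$, so $\deg g=6$ and $g^{p-1}\notin N^{[p]}$. Let $\fn=NA_N$. By Theorem~\ref{thm:criterion}, both $g^{p-1}N$ and $r^{p-1}N$ lie in $N^{[p]}$. Hence $g,r\in\fn^2$ by Lemma~\ref{lem:order}. Let $g_2$ and $r_2$ be their classes in $\fn^2/\fn^3$.

Consider the substitution $a_i\mapsto v_i$, $b_i\mapsto\lambda v_i+z_i$, which sends $\Delta_{ij}$ to $v_iz_j-v_jz_i$. It identifies $\mathrm{gr}_\fn A_N$ with the subring of $K[z_1,z_2,z_3]$ generated by the two-dimensional space $W$ of linear forms that vanish at $z=v$. Under this identification, $g_2$ and $r_2$ are quadratic forms in $z$ with coefficients in $k[v]$. The coefficients of $g_2$ are homogeneous of degree $4$.

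Let $\mathfrak b\subseteq \mathrm{gr}_\fn A_N$ be the ideal generated by the $p$th powers of the elements of $W$. It is the ideal of initial forms of $\fn^{[p]}$. Since $\fn^{2p-1}\subseteq\fn^{[p]}$ and $g^{p-1}\notin\fn^{[p]}$, we have $g_2^{p-1}\notin\mathfrak b$. So, over an algebraic closure of $K$, we have $g_2=\zeta\zeta'$ with $\zeta$ and $\zeta'$ independent. Write
\[
e_2:=r_2-\rho g_2=\alpha\zeta^2+\beta\zeta\zeta'+\gamma\zeta'^2 .
\]
Theorem~\ref{thm:power} gives $e_2^jg_2^{p-1-j}\in\mathfrak b$ for $j=1,2$. Taking the coefficient of $(\zeta\zeta')^{p-1}$, we get $\beta=0$ and $\beta^2+2\alpha\gamma=0$. So either $e_2=0$, or $e_2$ is a multiple of the square of a linear factor of $g_2$.

Suppose that $e_2=0$. Then $\rho g_2$ has coefficients in $k[v]$, so $v_1v_2v_3$ divides $g_2$. Write $g_2=v_1v_2v_3\sum m_{ijl}z_iz_jv_l$, with $m_{ijl}\in k$ symmetric in $i$ and $j$. Since $g_2$ is a polynomial in elements of $W$, its $z$-derivatives vanish at $z=v$. So $m_{ijl}$ is antisymmetric in $j$ and $l$. As $p$ is odd, these two symmetries force every $m_{ijl}$ to vanish. This contradicts $g_2\ne0$.

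Hence $e_2$ has rank one, and it is a $K$-multiple of $\ell^2$ for some $\ell\in W$. We may assume that the coefficients of $\ell$ are coprime elements of $k[v]$. The form $\ell$ divides $g_2$, and therefore also $r_2$. By Gauss's lemma, $g_2=\ell\ell'$ and $r_2=\ell\ell''$, where $\ell',\ell''\in W$ have coefficients in $k[v]$. Moreover, $\ell$ and $\ell'$ are homogeneous in $v$, say of degrees $d$ and $4-d$, and $\ell''-\rho\ell'\in K\ell$. View these forms as vectors orthogonal to $v$. Their cross products are
\[
\ell\times\ell'=\delta v,\qquad \ell\times\ell''=\rho\delta v
\]
for some nonzero $\delta\in K$. Both $\delta$ and $\rho\delta$ lie in $k[v]$, because the $v_i$ are coprime, and $\delta$ has degree $3$. Therefore, up to factors in $k^\times$, we have $\delta=v_1v_2v_3$ and $\rho\delta=w$.

It follows that the zero scheme $Z\subseteq\mathbb P^2_k$ of the vector $\ell$ is supported on $V(v_1v_2v_3,w)$. The restriction of $w$ to each line $v_i=0$ is an irreducible quartic over $k$, since the ratio of its two coefficients has valuation $\pm3$ at $\lambda=0$ or at $\lambda=-1$. So $Z$ is finite, each of its points has degree $4$ over $k$, and $\deg Z$ is divisible by $4$. On the other hand, $\ell$ is a section of the rank two bundle
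\[
\Omega_{\mathbb P^2}(d+1)=\ker\big(\mathcal O(d)^3\xrightarrow{\ v\ }\mathcal O(d+1)\big).
\]
So $\deg Z$ is the second Chern number of this bundle, $d^2-d+1$, which is odd. This contradiction proves (2).

Finally, suppose that $f$ is as in Knutson's theorem and that $f^{p-1}\in I^{[p]}:I$. This colon ideal is homogeneous, so the top-degree form of $f$ has the same properties. That contradicts (2).
\end{proof}

\section{Frobenius splitting of double determinantal ideals: Minors of any size}\label{sect:ddv}

In this section $m,n,r,s,t$ are positive integers, $X_k=(x^{(k)}_{ij})$ for $1\le k\le r$ are generic $m\times n$ matrices, and $S$ is the polynomial ring on their entries. Let $H$ be obtained by placing $X_1,\dots,X_r$ side by side, and $V$ by stacking them. The ideals $I_s(H)+I_t(V)$ are Li's \newword{double determinantal ideals} \cite{FK20,IL23}. For $s=t=m=n$, a polynomial that splits them is given in \cite[Theorem 5.3]{DGKRS25}. We extend that polynomial to all $m$ and $n$, and we show that it works for all $s$ and $t$ simultaneously. These varieties are subspace varieties, whose F-singularities L\H{o}rincz \cite{Lor20} studied by representation theory; our contribution is the explicit splitting.

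Draw an $H$-step from each variable to the entry immediately southeast of it in $H$, if there is one, and define $V$-steps in the same way. A variable with both steps has the same successor for each, and this happens exactly when the step stays inside one $X_k$. Each variable also has at most one predecessor. So the steps partition the variables into \newword{chains}.

Let $\gamma=(\xi_1,\dots,\xi_\ell)$ be a chain, with $\xi_a=x^{(k_a)}_{i_aj_a}$. An \newword{$H$-run} is a maximal interval of positions joined by $H$-steps, and \newword{$V$-runs} are defined similarly. The $H$-runs of all the chains are precisely the diagonals of $H$. The sequence $k_a$ is weakly increasing, and its level sets are the nonempty intersections of an $H$-run with a $V$-run. Define an $\ell\times\ell$ matrix $D_\gamma$ by
\[
(D_\gamma)_{ab}=\begin{cases}x^{(k_c)}_{i_aj_b}&\text{if the $H$-run of $a$ and the $V$-run of $b$ share a position $c$,}\\0&\text{if they are disjoint.}\end{cases}
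\]
When $m=n$, the determinants $\det D_\gamma$ are the polynomials $\det X_k$, $\Delta^u$, and $\Delta_u$ of \cite{DGKRS25}. Give $S$ the lexicographic order in which $x^{(k)}_{ij}$ decreases as $(k,i,j)$ increases lexicographically.

\begin{thm}\label{thm:ddv}
The leading term of $f=\prod_\gamma\det D_\gamma$ is the product of all the variables. The map $\Tr_S(f^{p-1}\bullet)$ is a splitting that compatibly splits $I_s(H)+I_t(V)$ for all $s$ and $t$.
\end{thm}

\begin{proof}
Fix $\gamma$ and $a$. Consider a nonzero entry of $D_\gamma$ in position $(a',b')$ with $a',b'\ge a$, and let $c$ be a position shared by the two runs. If $k_c>k_a$, the entry is smaller than $\xi_a$. If $k_c\le k_a$, then either $c\le a$ or $k_c=k_a$, and in both cases $a$ lies in both runs. The entry is then $x^{(k_a)}_{i_a+a'-a,\;j_a+b'-a}$, which is smaller than $\xi_a$ unless $a'=b'=a$. By descending induction on $a$, the leading term of $\det D_\gamma$ is $\xi_1\cdots\xi_\ell$. This proves the first claim. Since $f$ is homogeneous, it follows that $\Tr_S(f^{p-1})=1$.

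We now compare the order of vanishing of $f$ with the codimension, as in \cite{LMP98} and \cite[Theorem 3.13]{KV23}. Suppose that $P=I_s(H)$ is nonzero. It is a prime of height $h=(m-s+1)(rn-s+1)$ \cite{BV88}. Let $U$ be an $H$-run of $\gamma$. In the rows of $D_\gamma$ indexed by $U$, each column is either zero or the restriction of a column of $H$ to the rows $i_a$, $a\in U$. So these rows have rank at most $s-1$ modulo $P$. Hence $D_\gamma$ has corank at least
\[
h_\gamma=\sum_U\max(0,|U|-s+1)
\]
over the residue field of $P$. Row reduction over $S_P$ gives $\det D_\gamma\in P^{h_\gamma}S_P$. The sum $\sum_\gamma h_\gamma$ counts the diagonal segments of length $s$ in $H$, so it equals $h$. Thus $f\in P^hS_P$. As $PS_P$ has $h$ generators,
\[
f^{p-1}P\subseteq P^{h(p-1)+1}S_P\subseteq P^{[p]}S_P .
\]
The ideal $P^{[p]}$ is $P$-primary, so $f^{p-1}P\subseteq P^{[p]}$. Therefore $I_s(H)$ is compatibly split. The same argument with columns and $V$-runs applies to $I_t(V)$, and hence the sum is compatibly split.
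\end{proof}

\end{document}
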